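\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title[Frames of multi-windowed exponentials]{Frames of multi-windowed exponentials without Beurling densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabardo and Lai proved that finitely many windows $g_j\in L^2(\Omega)$ on a bounded set $\Omega\subset\R^d$ generate a frame of windowed exponentials, for some choice of frequencies, exactly when the maximum of the moduli of the bounded windows is essentially bounded away from zero. Their proof rests on Beurling densities and convolution inequalities. We give a short proof in which the necessity is obtained by testing the lower frame inequality on one characteristic function. It shows that on any measurable set $\Omega$, a frame with bounds $A,B$ satisfies the sharp inequality $\sum_j |g_j|^2/\|g_j\|_\infty^2\geq A/B$ almost everywhere, where the sum runs over the bounded windows. Integrating this inequality gives their theorem that no such frame exists when $\Omega$ has infinite measure.
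\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^d$ is a measurable set of Lebesgue measure $|\Omega|>0$, the {\it windows} $g_1,\dots,g_q$ are finitely many non-zero elements of $L^2(\Omega)$, and $\Lambda_1,\dots,\Lambda_q$ are countable subsets of $\R^d$. Put
$\E(g_j,\Lambda_j)=\{g_j(x)e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda_j\}$.
The system of {\it windowed exponentials} $\bigcup_{j=1}^q\E(g_j,\Lambda_j)$ is a {\it frame} for $L^2(\Omega)$ with bounds $0<A\leq B<\infty$ if
\begin{equation}\label{frame}
A\|f\|_2^2\leq\sum_{j=1}^q\sum_{\lambda\in\Lambda_j}
\left|\int_\Omega f(x)\overline{g_j(x)}e^{-2\pi i\langle\lambda,x\rangle}dx\right|^2
\leq B\|f\|_2^2
\end{equation}
for every $f\in L^2(\Omega)$. We index the bounded windows by
$$
J=\{j:\|g_j\|_\infty<\infty\},
$$
and a sum or maximum over the empty set is taken to be $0$.

\medskip

Frames of exponentials go back to Duffin and Schaeffer \cite{DS}, and density conditions for their windowed versions were studied by Heil and Kutyniok \cite{HK}. One may also ask which windows can occur in a frame. For one window this was settled by Lai \cite{Lai}, in the language of absolutely continuous measures, and a second proof was given by Dutkay and Lai \cite{DL}. For several windows, the answer is contained in the following two theorems of Gabardo and Lai \cite[Theorems 1.1 and 1.2]{GL}. The second is the main theorem of their paper.

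\begin{theorem}[Gabardo--Lai]\label{infinite}
If $\bigcup_{j=1}^q\E(g_j,\Lambda_j)$ is a frame for $L^2(\Omega)$, then $|\Omega|<\infty$.
\end{theorem}

\begin{theorem}[Gabardo--Lai]\label{main}
Suppose that $\Omega$ is bounded. The following are equivalent.

{\rm (i)} For some choice of $\Lambda_1,\dots,\Lambda_q$, the system $\bigcup_{j=1}^q\E(g_j,\Lambda_j)$ is a frame for $L^2(\Omega)$.

{\rm (ii)} For some $m>0$, we have $\max_{j\in J}|g_j|\geq m$ a.e.\ on $\Omega$.
\end{theorem}

The difficulty lies in (i) $\Rightarrow$ (ii), and especially in showing that unbounded windows cannot make up for the smallness of the bounded ones. The proof in \cite{GL}, the only one that we know of, goes through the distribution of the frequencies. It converts (\ref{frame}) into convolution inequalities, shows that the counting measures of the $\Lambda_j$ are translation-bounded, and applies results of Gabardo \cite{Ga} to bound the upper and lower Beurling densities of weighted sums of these measures. The frequency set of an unbounded window then turns out to have density zero, and can be removed from the estimates.

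\medskip

In this paper we prove both theorems with no information on the distribution of the frequencies. Theorem \ref{infinite} and the implication (i) $\Rightarrow$ (ii) are immediate from the following inequality, which we derive directly from (\ref{frame}).

\begin{theorem}\label{ineq}
Let $\Omega$ have finite or infinite measure. If $\bigcup_{j=1}^q\E(g_j,\Lambda_j)$ is a frame for $L^2(\Omega)$ with bounds $A,B$, then
\begin{equation}\label{key}
\sum_{j\in J}\frac{|g_j(x)|^2}{\|g_j\|_\infty^2}\geq\frac AB
\quad\mbox{for a.e. } x\in\Omega.
\end{equation}
\end{theorem}

The proof uses two facts: translating a function does not change the modulus of its Fourier transform, and sets of positive measure can be translated so as to overlap. It does not even need Plancherel's theorem, and it treats bounded and unbounded windows alike.

\medskip

The closest earlier argument is that of Dutkay and Lai \cite[Theorems 2.2 and 2.4]{DL}, to whom the use of these two facts is due. They prove what amounts to the case $q=1$ of (\ref{key}), by comparing a test function with one translate of itself on a set where the weight and its translate are nearly proportional. A related argument for Riesz bases in weighted spaces appears in \cite[Section 3]{KNO}. With several windows, there need not be a single translation that makes them all large, since they may be large on disjoint sets. Our contribution is to apply the upper frame bound to each window separately, {\it with its own translation}, and to apply the lower frame bound only once, to a function that is not moved. No approximation by constants is then needed.

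The paper \cite{GL} also contains estimates involving the densities of the $\Lambda_j$, and separate results on tight Fourier frames. We neither use nor reprove these.

\medskip

Section 2 records the two facts just mentioned, and Section 3 proves Theorems \ref{infinite}--\ref{ineq}. These two sections are self-contained. Section 4 comments on unbounded sets of finite measure, and Section 5 gives two applications.

\section{Preliminaries}

Functions on $\Omega$ are extended by zero to $\R^d$. For $h\in L^1(\R^d)$, let
$$
\widehat h(\xi)=\int_{\R^d}h(x)e^{-2\pi i\langle\xi,x\rangle}dx,
\qquad
S_j(h)=\sum_{\lambda\in\Lambda_j}|\widehat h(\lambda)|^2\in[0,\infty].
$$
In this notation (\ref{frame}) reads
\begin{equation}\label{frameS}
A\|f\|_2^2\leq\sum_{j=1}^qS_j(f\overline{g_j})\leq B\|f\|_2^2,\qquad f\in L^2(\Omega).
\end{equation}
A translation of $h$ multiplies $\widehat h$ by a function of modulus one, so
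\begin{equation}\label{invariance}
S_j(h(\cdot+t))=S_j(h),\qquad t\in\R^d.
\end{equation}

The second fact is standard. For two sets it is \cite[Lemma 2.5]{DL}.

\begin{Lem}\label{overlap}
If $E,E_1,\dots,E_q\subset\R^d$ have positive measure, then so does
$E\cap(E_1+t_1)\cap\dots\cap(E_q+t_q)$ for some $t_1,\dots,t_q\in\R^d$.
\end{Lem}

\begin{proof}
By Tonelli's theorem, $\int_{\R^d}|E\cap(E_1+t)|\,dt=|E|\,|E_1|>0$. Hence $|E\cap(E_1+t_1)|>0$ for some $t_1$. Repeat with this intersection and $E_2$, and so on.
\end{proof}

\section{Windowed exponentials}

We begin by dividing by a window, as is done for a single weight in \cite[Lemma 3.1]{Lai}.

\begin{Lem}\label{divide}
Assume the upper bound in {\rm (\ref{frameS})}, and let $M>0$. If $h\in L^1(\R^d)\cap L^2(\R^d)$ vanishes outside some translate of $\{|g_j|>M\}$, then
$$
S_j(h)\leq\frac{B}{M^2}\,\|h\|_2^2.
$$
\end{Lem}

\begin{proof}
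By (\ref{invariance}), we may assume that $h$ vanishes outside $\{|g_j|>M\}$ itself. Let $f=h/\overline{g_j}$ on this subset of $\Omega$, and $f=0$ elsewhere. Then $f\overline{g_j}=h$ and $|f|\leq|h|/M$, so $S_j(h)\leq B\|f\|_2^2\leq BM^{-2}\|h\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
For $j=1,\dots,q$, choose a number $M_j$ with $0<M_j<\|g_j\|_\infty$. The set $E_j=\{|g_j|>M_j\}$ has positive measure, and its measure is finite since $g_j\in L^2(\Omega)$. We claim that
$$
E=\Big\{x\in\Omega:\ \sum_{j=1}^q\frac{|g_j(x)|^2}{M_j^2}<\frac AB\Big\}
$$
is a null set. If not, Lemma \ref{overlap} gives a set $F=E\cap\bigcap_{j=1}^q(E_j+t_j)$ with $0<|F|<\infty$. Apply the lower bound in (\ref{frameS}) to $\chi_F$, then Lemma \ref{divide} to each $\chi_F\overline{g_j}$, and finally the inclusion $F\subset E$. We get
$$
A|F|\leq\sum_{j=1}^qS_j(\chi_F\overline{g_j})
\leq B\int_F\sum_{j=1}^q\frac{|g_j(x)|^2}{M_j^2}\,dx<A|F|,
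$$
a contradiction. Thus $\sum_{j=1}^q|g_j|^2/M_j^2\geq A/B$ a.e.\ on $\Omega$.

Now let each $M_j$ increase to $\|g_j\|_\infty$ along a sequence. The windows are finite a.e., so the terms with $j\notin J$ tend to $0$ a.e., and (\ref{key}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Integrating (\ref{key}) over $\Omega$ gives
\begin{equation}\label{measure}
|\Omega|\leq\frac BA\sum_{j\in J}\frac{\|g_j\|_2^2}{\|g_j\|_\infty^2},
\end{equation}
and the right-hand side is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii). By (\ref{key}), the set $J$ is non-empty and
\begin{equation}\label{constant}
\max_{j\in J}|g_j|^2\geq\frac AB\Big(\sum_{j\in J}\|g_j\|_\infty^{-2}\Big)^{-1}
\quad\mbox{a.e.\ on }\Omega.
\end{equation}

(ii) $\Rightarrow$ (i). For this easy direction we choose the frequencies as in \cite{GL}. Enclose $\Omega$ in a cube of side $R$. Put $\Lambda_j=R^{-1}\Z^d$ for $j\in J$, and $\Lambda_j=\{0\}$ for $j\notin J$. If $f\in L^2(\Omega)$ and $j\in J$, then $f\overline{g_j}\in L^2(\Omega)$, so Parseval's identity on the cube gives
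$$
\sum_{j=1}^qS_j(f\overline{g_j})
=R^d\int_\Omega|f|^2\sum_{j\in J}|g_j|^2\,dx+\sum_{j\notin J}\Big|\int_\Omega f\overline{g_j}\,dx\Big|^2.
$$
By (ii) and the Cauchy--Schwarz inequality, (\ref{frameS}) holds with $A=R^dm^2$ and
$B=R^d\sum_{j\in J}\|g_j\|_\infty^2+\sum_{j\notin J}\|g_j\|_2^2$.
\end{proof}

The constants in (\ref{key}) and (\ref{constant}) cannot be improved, whatever the values of $q$, $A$ and $B$.

\begin{Example}
Given $0<A\leq B$, partition $\Omega=[0,1]^d$ into sets $T_0,T_1,\dots,T_q$ of positive measure, and let
$$
g_j=\sqrt{A/q}\,\chi_{T_0}+\sqrt B\,\chi_{T_j},\qquad\Lambda_j=\Z^d,\qquad j=1,\dots,q.
$$
By Parseval's identity, the middle term of (\ref{frameS}) equals $A\int_{T_0}|f|^2+B\int_{\Omega\setminus T_0}|f|^2$. So we have a frame with bounds $A,B$. Since $\|g_j\|_\infty^2=B$, both (\ref{key}) and (\ref{constant}) are equalities on $T_0$.
\end{Example}

\begin{Rem}
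In \cite[Remark 3.4]{GL}, Theorems \ref{infinite} and \ref{main} are extended to {\it generalized frames}, in which the sum over $\Lambda_j$ becomes an integral against a locally finite positive Borel measure $\mu_j$. Our proofs cover this case without change. Indeed, the proof of Theorem \ref{ineq} uses only that the $S_j$ are non-negative and satisfy (\ref{frameS}) and (\ref{invariance}), so we may take $S_j(h)=\int|\widehat h|^2d\mu_j$.
\end{Rem}

\section{Unbounded sets of finite measure}

The boundedness of $\Omega$ was used only to supply a frame of exponentials in (ii) $\Rightarrow$ (i). Whether every set of finite measure has such a frame was left open in \cite{GL}. Nitzan, Olevskii and Ulanovskii \cite[Theorem 1]{NOU} later showed that it does when $d=1$, using the solution of the Kadison--Singer problem; see \cite[Corollary 8.5]{B} for general $d$. Precisely, if $0<|\Omega|<\infty$, there are a countable set $\Lambda\subset\R^d$ and constants $0<a\leq b<\infty$ with
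\begin{equation}\label{NOU}
a\|h\|_2^2\leq\sum_{\lambda\in\Lambda}|\widehat h(\lambda)|^2\leq b\|h\|_2^2,\qquad h\in L^2(\Omega).
\end{equation}
We use this deep result only for the following corollary, which can also be obtained by combining it with \cite{GL}.

\begin{Cor}
The equivalence in Theorem \ref{main} holds for every measurable set $\Omega$ of positive measure.
\end{Cor}

\begin{proof}
Our proof of (i) $\Rightarrow$ (ii) applies to every $\Omega$. If (ii) holds, then $m^2|\Omega|\leq\sum_j\|g_j\|_2^2<\infty$. Take $\Lambda_j=\Lambda$ as in (\ref{NOU}) for $j\in J$, and $\Lambda_j=\{0\}$ otherwise. Using (\ref{NOU}) in place of Parseval's identity, we obtain (\ref{frameS}) with $A=am^2$ and $B=b\sum_{j\in J}\|g_j\|_\infty^2+\sum_{j\notin J}\|g_j\|_2^2$.
\end{proof}

\section{Some applications}

Through the reductions used in \cite[Section 5]{GL}, Theorem \ref{ineq} gives explicit bounds for two other kinds of frames.

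\medskip

\noindent{\it (I) Frames of translates}

\smallskip

Let $PW_\Omega$ be the space of functions in $L^2(\R^d)$ whose Fourier transforms vanish a.e.\ outside $\Omega$. Suppose that $\psi_1,\dots,\psi_q\in PW_\Omega$ are non-zero and that $\bigcup_{j=1}^q\{\psi_j(\cdot-\lambda):\lambda\in\Lambda_j\}$ is a frame for $PW_\Omega$ with bounds $A,B$. The Fourier transform carries it to the frame $\bigcup_{j=1}^q\E(\widehat{\psi_j},-\Lambda_j)$ for $L^2(\Omega)$. By (\ref{measure}),
$$
|\Omega|\leq\frac BA\sum_{j=1}^q\frac{\|\psi_j\|_2^2}{\|\widehat{\psi_j}\|_\infty^2},
$$
where a term with infinite denominator is read as $0$. In particular $\Omega\neq\R^d$. This recovers the theorem of Christensen, Deng and Heil \cite{CDH} that translates of finitely many functions never form a frame for $L^2(\R^d)$. For one generator, a different proof of that theorem which avoids Beurling densities is given by F\"uhr and Oussa \cite{FO}.

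\medskip

\noindent{\it (II) Frames of absolutely continuous measures}

\smallskip

Let $d\mu=\varphi\,dx$ be a finite non-zero positive measure, and let $\Omega=\{\varphi>0\}$. Suppose that $\bigcup_{j=1}^q\E(u_j,\Lambda_j)$, with non-zero $u_j\in L^2(\mu)$, is a frame for $L^2(\mu)$ with bounds $A,B$. The map $f\mapsto f\sqrt\varphi$ is unitary from $L^2(\mu)$ onto $L^2(\Omega)$. Hence Theorem \ref{ineq} applies to $g_j=u_j\sqrt\varphi$ and gives, with the same convention,
$$
\sum_{j=1}^q\frac{|u_j|^2\varphi}{\big\||u_j|^2\varphi\big\|_\infty}\geq\frac AB
\quad\mbox{a.e.\ on }\Omega.
$$
For $q=1$ and $u_1=1$, this says that $\varphi$ is bounded and that $\varphi\geq(A/B)\|\varphi\|_\infty$ a.e.\ on $\Omega$, which is \cite[Theorem 2.4]{DL}.

\end{document}
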